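\documentclass{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\II}{{\rm II}}
\newcommand{\Seg}{\operatorname{Seg}}
\newcommand{\Bs}{{\mathfrak B}}
\newcommand{\map}{\dashrightarrow}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Secant defective fourfolds]{On secant defective fourfolds: a short proof and two further cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of secant defective 4--folds, which was outlined by G. Scorza and worked out by L. Chiantini, C. Ciliberto and F. Russo. The list in their 2020 preprint turns out to be incomplete: one has to add the joins of a Veronese surface with a curve, and the tangential variety of the cubic Veronese surface. On the other hand, six of its eighteen items can be dispensed with.
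\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\p^r$ be a non--degenerate complex projective variety of dimension $n$, possibly singular. Its secant variety $S(X)$ has dimension at most $\min\{r,2n+1\}$, and $X$ is called \emph{defective} when this bound is not attained. Defective surfaces were determined by Severi and defective threefolds by Scorza \cite{Sc1}; modern proofs are in \cite{WDV, ChCi}. Scorza took up the case $n=4$ in \cite{Sc2}. Building on his memoir, Chiantini, Ciliberto and Russo \cite[Theorem 0.1]{CCR} gave a list of eighteen types of defective 4--folds and indicated which of them can be smooth. We always refer to the arXiv version of \cite{CCR}, of November 2020, and make no claim about the journal version.

Our purpose is to give a simpler proof of this classification. It cannot be proved exactly as stated in \cite{CCR}, because two types of defective 4--folds are missing there. They are cases (8) and (9) of the following corrected statement, in which $V_{n,d}$ is the $d$--th Veronese embedding of $\p^n$ and $\Seg(2,2)\subset\p^8$ is the Segre embedding of $\p^2\times\p^2$.

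\begin{theorem}\label{thm:main}
A defective $4$--fold $X\subset\p^r$ is of one of the following types:
\begin{itemize}
\item[(1)] $X$ is a cone, or it lies in a cone of dimension $5$ or $6$ over a curve, or in a cone of dimension $5$ over a surface;
\item[(2)] $r=9$ and $X$ lies in a cone of dimension $6$ over $V_{2,2}$;
\item[(3)] $X$ lies in a cone with vertex a line over a threefold in $\p^{r-2}$ which is $V_{3,2}\subset\p^9$, or a projection of it to $\p^8$ or $\p^7$, or a hyperplane section of $\Seg(2,2)$;
\item[(4)] $X=\Seg(2,2)$, or $r=9$ and $X$ lies in a cone with vertex a point over $\Seg(2,2)$;
\item[(5)] $X$ is a scroll in $3$--spaces, and two general rulings meet at one point. On a general ruling these points describe a curve. Either this curve spans a plane, and all such planes span a $5$--space, or it spans the ruling, and $r=9$;
\item[(6)] $X$ is a birational projection of $V_{4,2}\subset\p^{14}$ from a linear space $\Lambda$, possibly empty. Either $\Lambda$ is the span of a rational normal quartic on $V_{4,2}$, or $\Lambda\cap V_{4,2}$ is finite and only finitely many lines of $X$ pass through a general point;
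\item[(7)] $X$ is swept out by a $4$--dimensional family of surfaces, each spanning a $4$--space, such that two general surfaces meet at one point and two general points lie on one surface. The general surface and $X$ are rational;
\item[(8)] $X$ is the join of $V_{2,2}$ and a curve;
\item[(9)] $r=9$ and $X$ is the tangential variety of $V_{2,3}$, i.e., the variety of ternary cubics $\ell^2g$ with $\ell,g$ linear forms.
\end{itemize}
If $X$ is smooth, it is of type $(4)$, $(6)$ or $(7)$.
\end{theorem}

The first seven types correspond to the items of \cite[Theorem 0.1]{CCR} as follows.
\begin{center}
\small
\begin{tabular}{c|c|c|c|c|c|c}
(1)&(2)&(3)&(4)&(5)&(6)&(7)\\ \hline
(i)--(iii)&(xiv)&(xii), (xiii)&(iv), (xii)&(vi), (vii)&(viii), (x)&(xvii)
\end{tabular}
\end{center}
Item (viii) is obtained in \cite{CCR} for linearly normal $X$ and has to be read up to external projection. In (6), if the scheme $\Lambda\cap V_{4,2}$ is finite, the projection from $\Lambda$ is the internal projection from this scheme followed by an external one. Thus, for every $X$ not of type (8) or (9), and in particular for every smooth $X$, we obtain the whole conclusion of \cite[Theorem 0.1]{CCR}. Its items (v), (ix), (xi), (xv), (xvi), (xviii) are not needed. Like (xvii), type (7) is a description rather than an explicit list. Example \ref{ex:seven} shows that it occurs, which was left open in \cite{CCR}.

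The simplification comes from projecting $X$ from the vertex of $S(X)$ at the outset. All the cones in the list arise in this one step, and we are left with the case in which $S(X)$ is not a cone. We then look at the quadric which a general bitangent hyperplane determines in the second fundamental form. Its rank is $3$, $2$ or $1$, and its vertex is forced to move with the hyperplane (Lemma \ref{lem:move}). Given this, each rank is settled by a direct argument. Like \cite{CCR}, we use the theorems of Severi and Scorza in dimensions 2 and 3. We use no result of \cite{CCR}, and we need neither the classification of varieties with many lines, nor extensions of defective threefolds, nor Pl\"ucker formulae.

Several ideas come from earlier work. Tangential projections and contact loci are the tools of \cite{Sc2, WDV, CC4, CCR}, and our rank is a variant of Scorza's \emph{species}. The plan of parameterizing $X$ by quadrics, using the conics through a point, is Scorza's (see \cite[\S 5]{CCR}, and \cite{IR} for the smooth case). We carry it out by a Taylor expansion, in the spirit of \cite{GH, La}. Lemma \ref{lem:inc} is an elementary substitute for Morin's theorem \cite{Mo} on pairwise incident planes, and Lemma \ref{lem:focal} uses the classical focal map (see \cite{GH, FP}). The defectivity of (9) is known, see \cite{CGG, AV}.

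After fixing notation in \S\ref{sec:not}, we develop the general tools in \S\ref{sec:cont}. Rank three is treated in \S\ref{sec:three}, rank two in \S\S\ref{sec:skew} and \ref{sec:inc}, and rank one in \S\ref{sec:one}. Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}. In the Appendix we check that types (8) and (9) are indeed missing from \cite{CCR}.

\section{Notation}\label{sec:not}

\subsection{} Varieties are irreducible, reduced and projective over $\C$. We write $\p^r=\p(W)$ and use the same letter for a point and for a vector representing it. For a subspace of $W$ or $W^*$, the symbol $\dim$ means vector dimension and $\perp$ denotes the annihilator. The words \emph{line}, \emph{plane}, \emph{$k$--space} have their projective meaning. Linear spaces count as cones.

For a smooth point $x$ of a variety $Z\subset\p(W)$, we let $T_xZ\subset W$ be the tangent space to the affine cone over $Z$. For our non--degenerate $n$--fold $X$ we write $T_x=T_xX$. We denote by $X_1\subset\p(W/T_x)$ the projection of $X$ from a general tangent space, and we set $f=2n+1-\dim S(X)$.

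\subsection{}\label{ss:classical} We use the following classical facts (see \cite{Ru, Zak}).

\emph{Terracini's Lemma.} For general $x,y\in X$, the tangent space to $S(X)$ at a general point of the line $\langle x,y\rangle$ is $T_x+T_y$. Hence $f=\dim(T_x\cap T_y)$ and $\dim X_1=n-f$. If $X$ is defective, i.e., if $f\geq1$ and $S(X)\neq\p^r$, then $X_1$ is a proper non--degenerate subvariety of $\p(W/T_x)$. So in this case $n\geq2$ and $\dim W\geq n+4$.

\emph{Trisecant Lemma.} If $r\geq n+2$, a general secant line meets $X$ at only two points.

\emph{Duality.} One has $Z^{**}=Z$. The vertex of $Z$ is the intersection of its general tangent spaces, so $Z$ is a cone if and only if $Z^*$ is degenerate. The dual of a general projection of $Z$ to a hypersurface is a general linear section of $Z^*$.

\emph{Zak's Theorem on Tangencies.} If $X$ is smooth and a $k$--space, $k<r$, is tangent to $X$ along a subvariety $F$, then $\dim F\leq k-n$.

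\begin{theorem}[Severi, Scorza; see \cite{WDV} and {\cite[Theorem 1.1]{ChCi}}]\label{thm:low}
A defective surface is a cone or $V_{2,2}$. A defective threefold is a cone, or lies in a $4$--dimensional cone over a curve or over $V_{2,2}$, or is $V_{3,2}$ or a projection of it to $\p^8$ or $\p^7$, or is a hyperplane section of $\Seg(2,2)$.
\end{theorem}

\subsection{} Local computations are made with holomorphic functions on the affine cone over $X$, near a general point. We write $\partial_u$ for the derivative along $u\in T_x$. Vector fields are sections of $x\mapsto T_x$, and $[u,v]=\partial_uv-\partial_vu$. The \emph{second fundamental form} is the symmetric bilinear map
\[
\II=\II_x\colon T_x\times T_x\to W/T_x,\qquad \II(u,v)=\partial_uv \bmod T_x .
\]
It factors through $U=T_x/\langle x\rangle$. Its \emph{base locus} $\Bs=\{u\in\p(U):\II(u,u)=0\}$ contains the directions of the lines of $X$ through $x$. Recall that a family of subspaces is constant along a vector field $u$ if $\partial_u$ takes its sections to sections.

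\section{Primitive varieties and contact loci}\label{sec:cont}

\begin{definition}
A non--degenerate variety $X$ is \emph{primitive} if it is defective and $S(X)$ is not a cone.
\end{definition}

\subsection{} Let $\{P_t\}$ be an irreducible family of subspaces of a vector space, such that two general members meet in dimension $i\geq1$. For general $t$, let $B_t\subseteq P_t$ be the span of the intersections of $P_t$ with the other general members. Put $b=\dim B_t$, and let $L$ be the span of all the $B_t$.

\begin{lemma}\label{lem:inc}
One has $\dim L\leq b+\binom{b-i+1}{2}$.
\end{lemma}

\begin{proof}
For general $t,t_1,t_2,\dots$ set $L_j=B_{t_1}+\dots+B_{t_j}$ and $d_j=\dim(L_j\cap B_t)$. Then $d_1=i$ and $\dim L_{j+1}=\dim L_j+b-d_j$. If $d_j=b$, then $L_j=L$. If $d_j<b$, then $L_j\cap B_t$ does not contain $B_t\cap B_{t_{j+1}}$, by the definition of $B_t$, so $d_{j+1}>d_j$. Hence $\dim L\leq b+(b-i)+(b-i-1)+\dots+1$.
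\end{proof}

\begin{corollary}\label{cor:inc}
Let $X$ be primitive. Suppose that the $P_t$ are the tangent spaces to $X$, or that the $\p(P_t)$ sweep out $X$. Then $b\geq i+2$, and if $b=i+2$ then $\dim L=i+5$.

In particular, if $n\geq3$ then $X$ is not swept out by an irreducible family of pairwise incident planes. If $n=4$, it is not swept out by an irreducible family of $3$--spaces meeting pairwise along lines.
\end{corollary}

\begin{proof}
If $L=B_t+B_{t'}$ for general $t,t'$, then $L\subseteq T_x+T_y$ for general $x,y$, and $S(X)$ is a cone. So $\dim L>2b-i$, and the first assertion follows from Lemma \ref{lem:inc}. In the two special cases we would get $B_t=P_t$, hence $W=L$ of dimension $6$ or $7$ respectively. This contradicts $\dim W\geq n+4$.
\end{proof}

\subsection{}\label{ss:proj} Let $X_0\subset\p^r$ be primitive, and let $X\subset\p(W)$ be a general projection of it to a space of dimension $\dim S(X_0)+1$. The map $S(X_0)\to S(X)$ is finite and birational, and $X_0\to X$ is finite and bijective. The hypersurface $S(X)$ is not a hyperplane, so $S(X)^*$ has positive dimension. Being a general linear section of $S(X_0)^*$, it is non--degenerate. Thus $X$ is primitive, with the same $f$, and
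\[
\dim W=2n+3-f,\qquad \dim T_x^\perp=n+2-f .
\]
Each subvariety $Z\subseteq X$ is the finite birational image of a unique $Z_0\subseteq X_0$, its \emph{lift}. If $Z$ is normal and linearly normal, then $Z_0\to Z$ is a projective equivalence.

\emph{Up to the end of \S\ref{sec:one}, $X_0$ and $X$ have this meaning, and $x,y$ are general points of $X$.}

\subsection{} Let $h(x,y)\in W^*$ be an equation of the hyperplane $T_x+T_y$. As $x,y$ vary, it describes $D=S(X)^*$, which spans $W^*$. As $y$ alone varies, it describes $D_x=X_1^*\subset\p(T_x^\perp)$. This is not a linear space, because $X_1$ is not. Let $A_x\subseteq T_x^\perp$ be the span of $D_x$, so that
\[
A_x\cap A_y=\langle h(x,y)\rangle .
\]
We call $m=\dim D_x$ the \emph{rank} of $X$. Let $q_{x,y}$ be the bilinear form $h(x,y)\circ\II_x$ on $T_x$, and let $K_{x,y}$ be its kernel. Finally let $J\subset X\times D$ be the closure of the set of pairs $(x,h(x,y))$. The fibre $\Gamma_h\subset X$ of $J$ over a general $h\in D$ is the \emph{contact locus} of $h$. The next lemma is essentially well known (compare \cite{WDV, CC4}).

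\begin{lemma}\label{lem:basic}
Put $h=h(x,y)$.
\begin{itemize}
\item[(i)] $K_{x,y}$ is the tangent space at $x$ to the fibre of $h(\cdot,y)$, so $q_{x,y}$ has rank $m$. Moreover $K_{x,y}\supseteq\langle x\rangle\oplus(T_x\cap T_y)$, so $1\leq m\leq n-f$.
\item[(ii)] The space $\Pi_h=(T_hD)^\perp$ equals $K_{x,y}+K_{y,x}$. It has dimension $2(n+1-m)-f$, and $\dim D=2m$.
\item[(iii)] $\Gamma_h$ has pure dimension $n-m$, it is smooth at $x$ with tangent space $K_{x,y}$, and it spans $\Pi_h$. If $m=n-f$, it is a quadric hypersurface in $\p(\Pi_h)$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $h|_{T_x}=0$ and $h|_{T_y}=0$ with respect to $x$, along $u\in T_x$, we get
\begin{equation}\label{eq:dh}
(\partial_uh)|_{T_x}=-q_{x,y}(u,\cdot),\qquad (\partial_uh)|_{T_y}=0 .
\end{equation}
So $T_x\cap T_y\subseteq K_{x,y}$, and $\partial_uh\in\langle h\rangle$ if and only if $u\in K_{x,y}$. Since $x\notin T_y$, this gives (i).

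The space $T_hD$ is spanned by $h$ and its derivatives with respect to $x$ and $y$. By \eqref{eq:dh}, a vector $v+v'$, with $v\in T_x$ and $v'\in T_y$, is killed by all of these if and only if $v\in K_{x,y}$ and $v'\in K_{y,x}$. This gives (ii).

As $\dim J=n+m$ and $(x,h)$ is general in $J$, the locus $\Gamma_h$ has pure dimension $n-m$ and is smooth at $x$. Near $x$ it therefore coincides with the fibre of $h(\cdot,y)$. The relation $x\in\Pi_h$ holds at the general point of $J$, so $\Gamma_h\subseteq\p(\Pi_h)$, and $\Gamma_h$ spans $\Pi_h$ by (ii). If $m=n-f$, then $\Gamma_h$ is a hypersurface in $\p(\Pi_h)$. The line $\langle x,y\rangle$ meets it transversally at $x$ and $y$, and nowhere else by the Trisecant Lemma.
\end{proof}

\subsection{} The following two lemmas are the main consequences of primitivity.

\begin{lemma}\label{lem:move}
For fixed $x$, the space $K_{x,y}$ varies with $y$.
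\end{lemma}

\begin{proof}
Suppose that $K_{x,y}=K_x$ does not depend on $y$. Then $K_x$ is in the kernel of $\xi\circ\II_x$ for all $\xi\in A_x$. Let $\partial_u$ and $\partial_w$ be derivatives with respect to $x$ and $y$ respectively. Since $\partial_wh\in A_x$, the form
\[
(\partial_u\partial_wh)|_{T_x}=-(\partial_wh)\circ\II_x(u,\cdot)
\]
vanishes on $K_x$. By symmetry $\partial_u\partial_wh$ vanishes on $K_y$, so it belongs to $\Pi_h^\perp=T_hD$.

It follows that $A'_x=A_x+T_hD=A_x+\{\partial_uh:u\in T_x\}$ does not depend on $y$. So $A'_x$ contains $\partial_uh(x,z)$ for all general $z$, hence it contains the derivatives of all sections of $A_x$. But $A'_x\subseteq A_x+A_y$, since $\partial_uh(x,y)\in A_y$. Therefore $A_x+A_y$ does not depend on $x$, nor, by symmetry, on $y$. As $D$ spans $W^*$, we get $A_x+A_y=W^*$. This is absurd, because $A_x+A_y$ kills $T_x\cap T_y\neq0$.
\end{proof}

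\begin{lemma}\label{lem:span}
If $n\geq3$, then $f\leq n-2$. If $n=4$ and $m\geq2$, then $A_x=T_x^\perp$.
\end{lemma}

\begin{proof}
Put $a=\dim A_x\leq n+2-f$. Lemma \ref{lem:inc}, applied to the spaces $A_x$, gives $7\leq\dim W\leq\binom{a+1}2$. So $a\geq4$ and $f\leq n-2$. Also $a\geq m+2$, as $D_x$ is not linear. For the second assertion we thus have only to exclude $f=1$, $m=2$, $a=4$, in which case $\dim W=10$.

Let $z$ be a point near $x$ with $h(z,y)=h(x,y)=h$. The hyperplane $T_hD_z$ of $A_z$ lies in $T_hD\subseteq A_x+A_y$. So $R=A_x+A_y+A_z$ has dimension at most $8$. We claim that $\dim(A_w\cap R)\leq2$ for general $w\in X$. If not, the images in $W^*/R$ of two general spaces $A_w,A_{w'}$ have dimension at most $1$. They coincide, since $h(w,w')\notin R$, and then $\dim W^*\leq9$, a contradiction.

Hence $h(z,w)$ lies on the line joining $h(x,w)$ and $h(y,w)$. This is a general secant line of $D_w$, so it meets $D_w$ in a finite set. Thus $h(\cdot,w)$ is constant on the fibre of $h(\cdot,y)$ near $x$. This means that $K_{x,y}=K_{x,w}$, against Lemma \ref{lem:move}.
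\end{proof}

From now on $n=4$, so that $f\leq2$ and $\dim W=11-f$.

\section{Rank three}\label{sec:three}

\subsection{} Assume $m=3$. Then $f=1$ and $\Gamma_h$ is a conic through $x$ and $y$. The form $q_{x,y}$ defines an irreducible quadric cone in $\p(U)=\p^3$, whose vertex $k(y)$ is the direction of $\Gamma_h$ at $x$. This cone contains $\Bs$ and varies with $y$, so $\dim\Bs\leq1$.

\begin{lemma}\label{lem:smooth}
The conic $\Gamma_h$ is smooth.
\end{lemma}

\begin{proof}
Otherwise it consists of a line through $x$ and a line through $y$, and $k(y)$ describes a curve $Z\subseteq\Bs$. Let $k\in Z$ be general. The points $h\in D_x$ for which $h\circ\II$ has vertex $k$ form a surface, contained in the annihilator of $\II(k,U)$. If $\dim\II(k,U)\geq2$, this surface is a plane. Then every tangent hyperplane to the threefold $D_x\subset\p^4$ contains a plane of a $1$--dimensional family, so $X_1=D_x^*$ has dimension at most $2$. Since $\dim X_1=3$, we conclude that $\dim\II(k,U)\leq1$.

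Let $k'\in Z$ be another general point, the vertex of $h'\circ\II$. Then $h'$ is non--zero on $\II(k,U)$ and kills $\II(k,k')$, so $\II(k,k')=0$. Thus the span of $Z$ lies in $\Bs$, and $Z$ is a line. The components through $x$ of our conics therefore sweep out a plane in $X$. It meets the corresponding plane through $y$, against Corollary \ref{cor:inc}.
\end{proof}

\subsection{} Write $W=\langle x\rangle\oplus U\oplus N$ with $T_x=\langle x\rangle\oplus U$. Near $x$, the variety $X$ consists of the points $x+v+F(v)$ with $v\in U$. Here $F=F_2+F_3+\cdots$ takes values in $N$, and $F_2(v)=Q(v,v)$ with $Q=\frac12\II$. A smooth conic through $x$ with direction $u$ has a parameterization
\[
\varepsilon\mapsto x+\varepsilon u+\varepsilon^2(c_0x+c+c'),\qquad c_0\in\C,\ c\in U,\ c'\in N .
\]
If it lies on $X$, then
\[
F\Big(\frac{\varepsilon u+\varepsilon^2c}{1+\varepsilon^2c_0}\Big)=\frac{\varepsilon^2c'}{1+\varepsilon^2c_0}.
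\]
The terms of order $2$, $3$, $4$ in $\varepsilon$ give $c'=Q(u,u)$ and
\begin{align}
2Q(u,c)&=-F_3(u),\label{eq:3}\\
c_0\,Q(u,u)&=Q(c,c)+\partial_cF_3(u)+F_4(u).\label{eq:4}
\end{align}

\begin{lemma}\label{lem:Q}
The point $k(y)$ is general in $\p(U)$, and $u\mapsto Q(u,u)$ is a birational map $\p(U)\map X_1$. One has $\dim Q(z,U)\geq2$ for all non--zero $z\in U$. Either $\Bs$ is finite, or it is a smooth conic and the components of $Q$ are a basis of the quadrics containing it.
\end{lemma}

\begin{proof}
As $c'=Q(u,u)$, the image of $y$ in $X_1$ is $Q(u,u)$ with $u=k(y)$. Since $\dim X_1=3$, the point $u$ is general. It is recovered from the tangent hyperplane $h$ to $X_1$ at $Q(u,u)$, as the vertex of $h\circ\II$.

If $\dim Q(z,U)\leq1$, then $Q(z,U)$ is spanned by $Q(z,u)$, which is killed by $h$. So $z$ would be a second singular point of the cone $q_{x,y}$, which is impossible.

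An irreducible cone with general vertex contains no fixed line, so $\Bs$ contains no line. The five components of $Q$ are independent, because $X_1$ spans $\p^4$. An irreducible curve of degree at least $3$ lies on at most four independent quadrics, and a conic on exactly five.
\end{proof}

In particular $Q(u,\cdot)$ is injective for general $u$. So \eqref{eq:3} and \eqref{eq:4} determine $c$ and $c_0$ as rational functions of $u$, homogeneous of degree $2$. Putting $t=1/\varepsilon$ we get a birational map $\phi\colon\p(\C\oplus U)\map X$,
\begin{equation}\label{eq:phi}
\phi(t,u)=\big(t^2+c_0(u)\big)x+\big(tu+c(u)\big)+Q(u,u).
\end{equation}

\begin{proposition}\label{prop:three}
If $m=3$, then $X_0$ is of type $(6)$.
\end{proposition}

\begin{proof}
We will show that $c$ and $c_0$ are polynomials. We start with the following:

\begin{claim}\label{cl:conic}
If $\Bs$ is a conic, then $c(u)\wedge u$ is a polynomial in $u$ and vanishes on $\Bs$.
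\end{claim}

\begin{proof}[Proof of Claim \ref{cl:conic}]
Let $Q_v$ be one half of the Hessian of $F$ at $v$. As $x$ is general, for small $v$ the components of $Q_v$ are a basis of the quadrics through a conic, lying in a plane $d_v=0$. These quadrics include all multiples of $d_v$. So there are linear maps $R_v\colon N\to U$, holomorphic in $v$, such that
\begin{equation}\label{eq:R}
R_v\big(Q_v(u,u)\big)=d_v(u)\,u .
\end{equation}
Put $d=d_0$ and $\Phi=R_0\circ F_3$. One has $Q_{\varepsilon v}(u,u)=Q(u,u)+\varepsilon\,\partial_vF_3(u)+\cdots$. So, differentiating \eqref{eq:R} at $v=0$, we get
\begin{equation}\label{eq:Phi}
\partial_v\Phi(u)\in\langle u\rangle\qquad\text{for all } u\in\Bs,\ v\in U .
\end{equation}
Taking $v=u$ gives $\Phi(u)=\theta(u)u$ on $\Bs$, for some function $\theta$. Taking $v\notin\langle u\rangle$ tangent to $\Bs$ then gives $\theta=0$. So on the plane $d=0$ we have $\Phi=\kappa\Psi$, where $\kappa$ is the equation of $\Bs$ and $\Psi$ is linear. Taking $v$ in this plane and not tangent to $\Bs$ gives $\Psi(u)\in\langle u\rangle$ on $\Bs$, so $\Psi$ is a scalar. Hence $d$ divides $\Phi(u)\wedge u$.

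Applying $R_0$ to \eqref{eq:3} gives $d(u)c+d(c)u=-\Phi(u)$. So $d(u)\,c\wedge u=-\Phi(u)\wedge u$, and $c\wedge u$ is a polynomial. Differentiating this identity at $u\in\Bs$ along a vector $v$ with $d(v)=1$, we find $c\wedge u=-\partial_v\Phi\wedge u-\Phi\wedge v=0$.
\end{proof}

Suppose that $c$ has a pole of order $j$ along an irreducible surface $\Delta=\{\delta=0\}$ of $\p(U)$. Let $p\neq0$ be the value of $\delta^jc$ at a general point $u\in\Delta$. The leading terms of \eqref{eq:3}, and of \eqref{eq:4} taken modulo $Q(u,u)\neq0$, give
\[
Q(u,p)=0,\qquad Q(p,p)=\mu\,Q(u,u)\quad\text{for some }\mu\in\C .
\]
In particular $p\wedge u\neq0$, so $\Bs$ is finite by Claim \ref{cl:conic}. If $\mu\neq0$, the line $\langle u,p\rangle$ joins two points of $\Bs$, but finitely many lines cannot cover $\Delta$. If $\mu=0$, then $p\in\Bs$, so the point $p$ does not depend on $u$. Then $Q(p,\cdot)$ vanishes on $\Delta$ and has rank at most $1$, against Lemma \ref{lem:Q}. Thus $c$ is a polynomial. So is $c_0$, by \eqref{eq:4} and because $\dim\Bs\leq1$.

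Hence $\phi$ is given by quadrics. The remaining coordinates of $X_0$ are rational functions of $(t,u)$, homogeneous of degree $2$, and integral over the ring generated by the components of $\phi$. So they are quadratic forms, and they vanish at the base points of $\phi$. Thus $X_0$ is a birational projection of $V_{4,2}$, from a space which meets $V_{4,2}$ in the base locus of $\phi$.

If $\Bs$ is finite, this base locus is finite by \eqref{eq:phi}, and only finitely many lines of $X$ pass through $x$. If $\Bs$ is a conic, then by Claim \ref{cl:conic} there is a linear form $\lambda$ with $c(u)=\lambda(u)u$ on $\Bs$. Along the conic $\{(-\lambda(u),u):u\in\Bs\}$, the vector \eqref{eq:phi} is a multiple of $x$. But $\phi$ is birational and is a local isomorphism at $(1,0)$, so by Zariski's Main Theorem no other point is mapped to $x$. Hence this conic consists of base points. It lies on exactly ten independent quadrics, so $X_0=X$ is the projection of $V_{4,2}$ from the span of the corresponding quartic.
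\end{proof}

\section{Rank two: the skew case}\label{sec:skew}

\subsection{} Assume $m=2$. For fixed $x$, the spaces $K_{x,y}$ define an irreducible family of lines in $\p(U)$, of positive dimension. In this section we suppose that two general lines of the family are skew.

\begin{lemma}\label{lem:meet}
The general surface $\Gamma_h$ is irreducible, and two general surfaces $\Gamma_h,\Gamma_{h'}$ meet at exactly one point. If $h,h'$ are general in $D_x$, this point is $x$.
\end{lemma}

\begin{proof}
Let $h,h'\in D_x$ be general. By Lemma \ref{lem:span}, the surface $D_x$ spans $\p(T_x^\perp)$, which is $\p^3$ or $\p^4$. It is not defective by \S\ref{ss:classical}, so $T_hD_x+T_{h'}D_x=T_x^\perp$. Therefore $\Pi_h\cap\Pi_{h'}\subseteq T_x$. Since $\Pi_{h(x,y)}\cap T_x=K_{x,y}$, our assumption gives $\Pi_h\cap\Pi_{h'}=\langle x\rangle$.

Thus the $8$--dimensional variety of triples $(x,h,h')$ maps birationally onto $D\times D$. It also dominates $J$. So, for general $h$, the rational map $h'\mapsto\Pi_h\cap\Pi_{h'}$ from $D$ to $\Gamma_h$ has dense image, and $\Gamma_h$ is irreducible.
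\end{proof}

\begin{proposition}\label{prop:seven}
In the skew case with $f=1$, the $4$--fold $X_0$ is of type $(7)$.
\end{proposition}

\begin{proof}
The surface $\Gamma=\Gamma_h$ spans the $4$--space $\p(\Pi_h)=S(\Gamma)$, which contains a general point of $S(X)$. The secant variety of the lift of $\Gamma$ therefore maps finitely and birationally onto $\p(\Pi_h)$, so it is a $4$--space too. The fibre of $X\times X\map D$ over $h$ has dimension $4$, hence it is dense in $\Gamma\times\Gamma$. So $\Gamma$ determines $h$, and two general points of $\Gamma$ are general points of $X$. Only the rationality remains to be proved.

By Lemma \ref{lem:meet}, for general $w\in X$ the map $\rho_w\colon\Gamma\map D_w$, $z\mapsto h(w,z)$, is birational. For general $p,p'\in X$, so is the map $X\map D_p\times D_{p'}$, $w\mapsto(h(p,w),h(p',w))$. Hence $X$ is birational to $\Gamma\times\Gamma$, and it suffices to show that $\Gamma$ is rational.

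Take a second general surface $\Gamma'$, with its maps $\rho'_w$, and put $\sigma_w=(\rho'_w)^{-1}\circ\rho_w\colon\Gamma\map\Gamma'$. Thus $\sigma_w(p)=\Gamma'\cap\Gamma_{h(p,w)}$. By the previous paragraph, for general $p,p'\in\Gamma$ the map $w\mapsto(\sigma_w(p),\sigma_w(p'))$ dominates $\Gamma'\times\Gamma'$. So $\Gamma$ has an irreducible family of birational automorphisms which moves a general pair of points to a general pair.

Suppose $\Gamma$ is not rational. If it is birationally ruled, let $Z$ be the base curve, of positive genus. Otherwise let $Z$ be its minimal model. Birational automorphisms of $\Gamma$ induce automorphisms of $Z$, and those of our family lie in one coset of ${\rm Aut}^0(Z)$. This group is an abelian variety of dimension at most $\dim Z$. So it has no dense orbit on $Z\times Z$, a contradiction.
\end{proof}

\begin{example}\label{ex:seven}
Let $\kappa$ be a non--degenerate quadratic form on $\C^3$. The map
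\[
(v,w)\mapsto\big(\kappa(w)v^2,\ \kappa(v)w^2\big)\in S^2\C^3\oplus S^2\C^3
\]
takes $\p^2\times\p^2$ birationally onto a $4$--fold spanning a hyperplane $\p^{10}$. The product of two general lines is mapped to a surface spanning a $4$--space, and two general such $4$--spaces meet at one point, which lies on both surfaces. So this $4$--fold is of type (7).
\end{example}

\subsection{} We turn to the other value of $f$.

\begin{proposition}\label{prop:segre}
In the skew case with $f=2$, one has $X_0=\Seg(2,2)$.
\end{proposition}

\begin{proof}
Now $\Gamma_h$ is an irreducible quadric surface. The locus $\Bs$ lies on two pairs of planes with skew axes, hence on four lines. So $X$ contains at most four planes through $x$. A line of $\Gamma_h$ through $x$ lies in $\p(K_{x,y})$, so it moves with $y$, and therefore it sweeps out one of these planes. If $\Gamma_h$ were a cone, we would get an irreducible family of planes in which the members through $x$ and $y$ meet at the vertex of $\Gamma_h$. By Corollary \ref{cor:inc}, $\Gamma_h$ is smooth.

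Let $\ell\ni x$ and $\ell'\ni y$ be incident lines of $\Gamma_h$, and let $P,P'$ be the planes they sweep out. These are independent general members of two irreducible families $\mathcal P,\mathcal P'$, each covering $X$. One has $P\cap\p(K_{x,y})=\ell$ and $P'\cap\p(K_{y,x})=\ell'$. Since $P\cap P'\subseteq\p(T_x\cap T_y)$, Lemma \ref{lem:basic}(i) shows that $P\cap P'$ is the point $\ell\cap\ell'$. When $x$ moves on $\Gamma_h$, this point describes $\ell'$. So when $x$ moves on $X$, it describes $P'$.

Hence a general $P'\in\mathcal P'$ is spanned by its intersections with any three of four fixed general planes $P_1,\dots,P_4\in\mathcal P$. So any three of them span $\p^8$. We can then write $W=\C^3\otimes\C^3$ in such a way that $P_j=\p(e_j\otimes\C^3)$, where $e_1,e_2,e_3$ is a basis and $e_4=e_1+e_2+e_3$. A plane meeting all four has the form $\p(\C^3\otimes v)$. Thus $X=\Seg(2,2)$, and $X_0=X$ by \S\ref{ss:proj}.
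\end{proof}

\section{Rank two: the incident case}\label{sec:inc}

\subsection{} We keep $m=2$ and suppose that the lines defined by the $K_{x,y}$ in $\p(U)$ meet pairwise. Put
\[
G=G_x=\bigcap_yK_{x,y},\qquad H=H_x=\sum_yK_{x,y},
\]
with $y$ general. Then $\dim G\leq2$ and $\dim H\geq4$. The lines pass through a point or lie in a plane, so at least one of these is an equality. By Lemma \ref{lem:span}, the forms $q_{x,y}$ span the space of components of $\II$. In particular $G$ is the kernel of $\II$.

\begin{lemma}\label{lem:focal}
One has $\dim H=4$, and one of the following holds:
\begin{itemize}
\item[(a)] $\II(H,H)=0$;
\item[(b)] $\II(H,H)\neq0$ and $G=\langle x,p\rangle$ for a local section $p$ such that $\partial_up\in G$ for all $u\in H$. Moreover $p$ has a derivative $e\in T_x\setminus H$ with $\II(e,H)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $G=\langle x\rangle$, so that $\dim H=4$. If (a) fails, then $q_{x,y}|_H=\lambda_y^2$, where $\lambda_y\in(H/\langle x\rangle)^*$ is an equation of $K_{x,y}$. The $\lambda_y$ describe a non--degenerate subvariety of a plane. This lies on at most one conic, so the $\lambda_y^2$ span a space of dimension at least $5$. Hence $\xi\mapsto(\xi\circ\II)|_H$ is injective on $T_x^\perp$. Then the $\lambda_y$ depend on $\dim D_x=2$ parameters, and their squares span a space of dimension $6>\dim T_x^\perp$. This is impossible, so (a) holds.

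Suppose $\dim G=2$. Write $G=\langle x,p\rangle$, with $p$ a local section homogeneous of degree $1$. Since $p\in\ker\II$, the formula $Mu=\partial_up$ defines an endomorphism of $T_x$. The symmetry of the second derivatives of $p$ gives
\[
\II(Mu,v)=\II(u,Mv).
\]
So $M$ preserves $G$ and each $K_{x,y}$. It acts on the $1$--dimensional spaces $K_{x,y}/G$ by an eigenvalue $\mu$, which cannot vary with $y$. Replacing $p$ by $p-\mu x$, we may assume $M(H)\subseteq G$. Observe that:
\begin{itemize}
\item[$(*)$] if $Z\subseteq X$ is a subvariety of dimension at least $3$ through $x$, and the derivatives of $p$ along $Z$ lie in $G$, then the point $p$ is constant on $Z$.
\end{itemize}
Indeed, otherwise $p$ describes a curve whose tangent lines are the $\p(G_z)$, $z\in Z$, and these cannot cover $Z$.

As $X$ is not a cone, $(*)$ shows that $e=Mu_0\notin G$ for some $u_0$. Hence $H\neq T_x$, and $\II(e,H)=\II(u_0,MH)=0$. If $e\in H$, then $H=K_{x,y}+\langle e\rangle$ for general $y$. So all the $q_{x,y}$ vanish on $H\times H$, and (a) holds. Thus, if (a) fails, we are in case (b).
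\end{proof}

\subsection{} The two cases lead to scrolls and to joins respectively.

\begin{proposition}\label{prop:scroll}
In case {\rm (a)}, $f=1$ and $X_0$ is of type $(5)$.
\end{proposition}

\begin{proof}
Choose a vector field $w\notin H$. The map $\nu=\II(w,\cdot)$ on $H$ has kernel $G$, so its rank is at least $2$. For sections $u,v$ of $H$ we have $\partial_uv\in T_x$, so $\partial_uv\equiv\theta(u,v)w$ modulo $H$, with $\theta$ bilinear. Modulo $T_x$, the identity $\partial_u\partial_vv-\partial_v\partial_uv=\partial_{[u,v]}v$ reads
\[
\theta(v,v)\,\nu(u)=\big(2\theta(u,v)-\theta(v,u)\big)\,\nu(v).
\]
For general $u,v$ both coefficients must vanish. So $\theta$ is skew and $3\theta=0$. Therefore $H$ is integrable and constant along its leaves, which means that $X$ is a scroll in the $3$--spaces $\p(H_x)$.

One has $H_x\cap H_y=T_x\cap T_y$, so $f=1$ by Corollary \ref{cor:inc}. The rulings lift to $3$--spaces of $X_0$ meeting pairwise at a point, and we apply Corollary \ref{cor:inc} to these. Either $b=3$ and $\dim L=6$, or $b=4$. In the latter case $X_0\subset\p(L)$, and $r=9$ by Lemma \ref{lem:inc}.
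\end{proof}

\begin{proposition}\label{prop:join}
In case {\rm (b)}, $f=1$ and $X_0$ is of type $(8)$.
\end{proposition}

\begin{proof}
Let $B_x\subseteq H_x$ be the span of the spaces $T_x\cap T_y$, and let $L$ be the span of all the $B_x$. Fix $y$ and let $s$ be a section of $T_x\cap T_y$. Since $\II(e,s)=0$, we have $\partial_es\in T_x\cap T_y$. So $B_x$ is constant along $e$. As $\partial_ex=e\notin H$, it follows that $x\notin B_x$, so $\dim B_x\leq3$. Corollary \ref{cor:inc} now gives
\[
f=1,\qquad H_x=B_x\oplus\langle x\rangle,\qquad \dim L=6 .
\]
Since $X$ spans $\p^9$, its projection from $L$ is not a point. So it is a curve, and $T_x\cap L=B_x$. The component $Z$ through $x$ of a fibre is a threefold in $\p(L+\langle x\rangle)$, with tangent spaces $H_z$. By $(*)$, it is a cone with vertex $p$. Moreover $p\notin L$, for otherwise its derivative $e$ would lie in $T_x\cap L\subset H$.

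Thus $Z$ is the cone over a surface $Y\subset\p(L)=\p^5$. The tangent spaces of $Y$ are the $B_z$, $z\in Z$, and these meet pairwise. The forms $q_{x,y}|_H$ are squares of moving linear forms on $H/G$, so they span a space of dimension $3$. Hence the second fundamental form of $Y$ has three independent components, so $Y$ spans $\p^5$ and is not a cone. By Theorem \ref{thm:low}, $Y$ is a Veronese surface.

Since $B_x$ is constant along $e$, which is transversal to $Z$, neighbouring fibres give surfaces with the same tangent planes. By duality they give the same surface $Y$. So $X$ is swept out by a $1$--dimensional family of cones over $Y$. By \S\ref{ss:proj}, the same is true for $X_0$.
\end{proof}

\section{Rank one}\label{sec:one}

Assume $m=1$. Then $D$ is a surface, and the curves $D_x,D_y$ meet only at $h(x,y)$. They are transversal there, since $T_hD=T_hD_x+T_hD_y$.

\begin{lemma}\label{lem:plane}
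There is a birational map $D\map\p^2$ taking the general $D_x$ to a general line.
\end{lemma}

\begin{proof}
The curves $D_x$ depend on at least two parameters. Otherwise $x\mapsto D_x$ would have $3$--dimensional fibres, on which $\langle h(x,y)\rangle=A_x\cap A_y$ is constant. Then $K_{x,y}$ would be the tangent space to such a fibre, against Lemma \ref{lem:move}.

Take a desingularization $\tilde D$ of $D$ on which the strict transforms $C_x$ of the $D_x$ have no base point. Then $C_x\cdot C_y=1$. The normal bundle of the integral curve $C_x$ has degree $1$ and at least two independent sections, so $C_x\cong\p^1$. A surface containing a smooth rational curve of positive self--intersection is rational \cite[V.4.3]{BHPV}. So the $C_x$ are linearly equivalent, and $|C_x|$ is a base point free net of degree $1$.
\end{proof}

\begin{proposition}\label{prop:one}
If $m=1$, then $f=1$ and $X_0$ is of type $(9)$.
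\end{proposition}

\begin{proof}
The vectors of $W$ are the linear forms on $\p(W^*)\supset D$. By Lemma \ref{lem:plane} we may regard $W$ as a space of ternary forms of some degree $d$, without common factor. A general $x\in X$ kills $T_hD$ for general $h\in D_x$. So the form $x$ is divisible by $\ell^2$, where $\ell=0$ is the line corresponding to $D_x$. The map $x\mapsto\ell$ has $2$--dimensional fibres. Hence, for general $\ell$, the multiples of $\ell^2$ in $W$ form a space of dimension at least $3$.

Consider the spaces of binary forms
\[
W_j=\{\,g|_{\ell=0}\ :\ \ell^jg\in W\,\},\qquad w_j=\dim W_j .
\]
Then $\sum_{j\geq0}w_j=\dim W\leq10$ and $\sum_{j\geq2}w_j\geq3$. Since $\ell$ is general, for any linear form $\ell'$ an element $\ell^{j+1}g$ of $W$ extends to a family $(\ell+\varepsilon\ell')^{j+1}g_\varepsilon$ in $W$. Differentiating, we get $\ell'W_{j+1}\subseteq W_j$. So $w_j>w_{j+1}$ whenever $w_{j+1}\neq0$. The only possibility is
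\[
(w_0,w_1,w_2,w_3)=(4,3,2,1),\qquad\dim W=10 .
\]
Then $W_0$ consists of the products of a generator of $W_3$ with all binary cubics. As $W_0$ has no base point, this generator is a constant, and $d=3$. So $W$ is the space of all cubics, and $X$ is the $4$--fold of cubics $\ell^2g$.

It remains to see that $X_0=X$. A cubic $\ell^2g+\ell'^2g'$ is singular, so the hypersurface $S(X)$ is the discriminant. It is the birational image of the projective bundle over $\p^2$ associated with the kernel $\mathcal K$ of the surjection $W\otimes\mathcal O\to\mathcal O(2)^{\oplus3}$ given by the partial derivatives. This bundle is smooth, so its map to $S(X)$ factors through $S(X_0)$. Hence $r+1\leq h^0(\mathcal K^*)$, which equals $10$ because $h^0(\mathcal O(-2))=h^1(\mathcal O(-2))=0$.
\end{proof}

\section{The classification}\label{sec:proof}

Propositions \ref{prop:three}, \ref{prop:seven}, \ref{prop:segre}, \ref{prop:scroll}, \ref{prop:join} and \ref{prop:one} together give:

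\begin{theorem}\label{thm:prim}
A primitive $4$--fold is either $\Seg(2,2)$, which has $f=2$, or it has $f=1$ and is of one of the types $(5)$--$(9)$.
\end{theorem}

\subsection{} Now let $X\subset\p^r=\p(W)$ be any defective $4$--fold. Let $\p(L)$ be the vertex of $S(X)$ and put $l=\dim L\geq0$. Let $Y$ be the projection of $X$ from $L$, and put $k=\dim Y$. Then $X$ lies in the cone of dimension $l+k$ over $Y$. Moreover $S(X)$ is the cone over $S(Y)$, which is not a cone. So
\begin{equation}\label{eq:l}
l+\dim S(Y)=\dim S(X)\leq8,
\end{equation}
and either $\dim S(Y)=2k+1$ or $Y$ is primitive.

\begin{proof}[Proof of Theorem \ref{thm:main}: the list]
If $\dim S(Y)=2k+1$, then $l+k\leq7-k$ and $X$ is of type (1). So let $Y$ be primitive.

If $k=2$, then $Y=V_{2,2}$ by Theorem \ref{thm:low}, and $l\leq4$. So $X$ is of type (2) if $l=4$, and of type (1) otherwise.

If $k=3$, then $\dim S(Y)=6$ by Lemma \ref{lem:span}, so $l\leq2$. If $l=1$, then $X$ is a cone. Let $l=2$. The secant variety of a $4$--dimensional cone over a curve or over $V_{2,2}$ is a cone of dimension at most $6$. So $Y$ lies in no such cone, and it is not a cone itself. By Theorem \ref{thm:low}, $X$ is of type (3).

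If $k=4$, we apply Theorem \ref{thm:prim} to $Y$. Either $Y=\Seg(2,2)$ and $l\leq1$, which is type (4), or $l=0$ and $X=Y$ is of one of the types (5)--(9).
\end{proof}

\subsection{} We keep this notation and assume that $X$ is smooth.

\begin{proof}[Proof of Theorem \ref{thm:main}: the smooth case]
Type (5) is singular where two general rulings meet. In types (8) and (9) the tangent space is constant along the joining lines, or along the tangent lines to $V_{2,3}$, so these types are singular by Zak's theorem. It therefore suffices to show that $k=4$.

Suppose $k\leq3$. Let $F\subset X$ be the closure of the fibre over a general point $y\in Y$. The $(l+k)$--space spanned by $L$ and $T_yY$ is tangent to $X$ along $F$. Zak's theorem gives $4-k\leq l+k-4$, so $\dim S(Y)\leq2k$ by \eqref{eq:l}. Thus $Y$ is primitive, and $(k,l)$ is $(2,4)$ or $(3,2)$.

For $z\in X\cap\p(L)$, the space $\p(T_z)$ is the tangent cone to $X$ at a point of the vertex, so it lies in the cone over $Y$. Its projection is then a linear space $E_z\subseteq Y$ of projective dimension at least $4-l$. The fibre $F$ meets $\p(L)$ in dimension $3-k$, and $E_z\subseteq\p(T_yY)$ for all $z\in F\cap\p(L)$.

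Let $(k,l)=(2,4)$. The Veronese surface meets its tangent plane only at the point of contact, so $E_z=y$ for $z\in F\cap\p(L)$. Hence the curves $F\cap\p(L)$ are pairwise disjoint, so their union is dense in $\p(L)=\p^3$. Then $\p(L)\subset X$, and $z\mapsto E_z$ is a non--constant morphism $\p^3\to V_{2,2}$, which is absurd.

Let $(k,l)=(3,2)$. Then the general tangent space to $Y$ contains a plane of $Y$. As $Y$ is not a cone, there are infinitely many such planes, so $Y$ is swept out by an irreducible family of planes. Let $P\ni y$ and $P'\ni y'$ be general members. The projection of $Y$ from $T_{y'}Y$ is a surface other than a plane, so $P$ meets $\p(T_{y'}Y)$. Thus $P$ contains the point $\p(T_yY\cap T_{y'}Y)$, and by symmetry so does $P'$. This contradicts Corollary \ref{cor:inc}.
\end{proof}

\begin{remark}
Conversely, $\Seg(2,2)$ is defective, and so is every non--degenerate $4$--fold of types (1)--(9) with $r\geq9$. In types (1)--(4) it lies in a cone whose secant variety has dimension at most $8$. In types (5)--(8) two general tangent spaces meet. In type (9) the secant variety consists of singular cubics.
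\end{remark}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Here we show that types (8) and (9) have to be added to \cite[Theorem 0.1]{CCR}. Roman numerals refer to the items of that statement. Let $X'\subset\p^{10}$ be the join of $V_{2,2}\subset\p^5$ and an elliptic normal quintic $C$ in a $4$--space skew to $\p^5$. Let $X''\subset\p^9$ be the tangential variety of $V_{2,3}$.

\begin{proposition}
The $4$--folds $X'$ and $X''$ are defective and belong to none of the cases {\rm (i)--(xviii)}.
\end{proposition}

\begin{proof}
The variety $S(X')$ is the join of $S(V_{2,2})$ and $S(C)$. It has dimension $8$, and it is not a cone because neither of these is. A nodal cubic can be written as $\ell^2g+\ell'^2g'$, so $S(X'')$ is the discriminant hypersurface. This is not a cone, since ${\rm SL}_3$ acts irreducibly on cubics. So both $4$--folds are primitive with $f=1$, as are their general projections to $\p^9$. This excludes (iv). It also excludes (i)--(iii), (v), (xii)--(xv) and (xviii), where the $4$--fold, or its projection, lies in a cone whose secant variety has dimension at most $8$.

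The $4$--fold $X'$ is smooth off $V_{2,2}\cup C$, and $X''$ is homogeneous off $V_{2,3}$. So neither is singular along a plane, which excludes (xvi).

Only one line of $X'$ passes through a general point, which excludes the scrolls (vi), (vii). The $4$--folds in (viii)--(xi) and (xvii) are rational, whereas $X'$ dominates $C$. This settles $X'$.

The $4$--fold $X''$ is the bijective image of $\p^2\times\p^2$ by forms of bidegree $(2,1)$. So the lines through a point fill only a plane, which excludes (vi), (vii). A connected curve through two general points has degree at least $3$, which excludes (viii)--(xi).

To exclude (xvii), suppose that a surface $Z\subset X''$ spans a $4$--space $\p(E)$. Then $\p(E)=S(Z)$ is a linear system of singular cubics. Neither $\ell$ nor $g$ is constant for $\ell^2g\in Z$, since $Z$ is neither a plane nor a Veronese surface in $\p^5$. So the system has no fixed component, and by Bertini's theorem its members have a common singular point $o$. Thus $\ell$ moves in the pencil of lines through $o$. Let $E_0\subseteq E$ consist of the cubics with a triple point at $o$, which we view as binary cubics. For general $\ell$ through $o$, the multiples of $\ell^2$ in $E$ form at least a pencil, so one of them lies in $E_0$. A pencil of binary forms has no moving double root, hence $\dim E_0\geq3$. Also $E\neq E_0$, as $\dim E_0\leq4$. So the tangent cones at $o$ of the cubics of $Z$ are the moving squares $\ell^2$, and $\dim E/E_0=3$. This contradicts $\dim E=5$.
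\end{proof}

\begin{remark}
The two $4$--folds are lost at different points of \cite{CCR}. In the reducible case of \cite[\S 7]{CCR}, the components of the contact loci are assumed to form a $2$--dimensional family. For $X'$ they are the cones over the conics of $V_{2,2}$ with vertex on $C$, which depend on three parameters. For $X''$, the general tangential projection is the cone over the tangent surface of a twisted cubic, a case discarded in \cite[Lemma 8.4]{CCR}. The count of tangent lines to a plane section made there does not take the cusps of that section into account.
\end{remark}

\end{document}
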